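\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Rp{\R_+}
\newcommand\G{\mathcal{G}}
\newcommand\hh{\mathcal{H}}
\newcommand\les{\lesssim}
\newcommand\norm[1]{\lVert #1\rVert}

\begin{document}
\title[Endpoint bounds for Hankel square functions]{A short proof of endpoint bounds for square functions associated with Hankel multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Kim's endpoint estimate for Stein's square function on radial functions, and of its Hilbert space valued version for Hankel multipliers in every real dimension $d>1$. Plancherel's theorem and finite speed of propagation dominate the square function pointwise by a function of $g^*_\lambda$ type, and a weighted $L^2$ inequality does the rest. The argument improves the target space from $L^p$ to $L^{p,2}$, which answers a question of Kim.
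\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
For $\alpha>1/2$ and $t>0$, let $R^\alpha_t$ be the operator on $\R^d$ with Fourier multiplier $\frac{|\xi|}{t}(1-\frac{|\xi|}{t})_+^{\alpha-1}$, and put
\begin{equation*}
G^\alpha f(x)=\biggl(\int_0^\infty |R^\alpha_t f(x)|^2\,\frac{dt}{t}\biggr)^{1/2}.
\end{equation*}
This square function originates in Stein's work \cite{St} on Bochner-Riesz means. Its $L^p$ bounds imply bounds for radial Fourier multipliers and their maximal operators; see the survey in \cite{LRS}.

For $p>2$, the square function conjecture predicts that $G^\alpha$ is bounded on $L^p(\R^d)$ when $\alpha>\max(\frac12,d(\frac12-\frac1p))$. Carbery \cite{Car} settled the planar case. At the critical index $\alpha=d(\frac12-\frac1p)$, Lee, Rogers and Seeger \cite{LRS} proved that $G^\alpha$ maps the Lorentz space $L^{p,2}$ to $L^p$ if $p>\frac{2(d+1)}{d-1}$. Lee and Seeger \cite{LS} proved that it is bounded on $L^2(|x|^{-2\alpha}dx)$ if $1<2\alpha<d$.

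On radial functions, Kim \cite[Theorem 1.1]{Kim} obtained the $L^{p,2}\to L^p$ bound for all $\frac{2d}{d-1}<p<\infty$, and asked whether the target can be taken to be $L^{p,2}$. We prove his theorem in this stronger form.

\begin{thm}\label{thm:Euc}
Suppose that $d\geq 2$, $\frac{2d}{d-1}<p<\infty$ and $\alpha=d(\frac12-\frac1p)$. For radial $f$,
\begin{equation*}
\norm{G^\alpha f}_{L^p(\R^d)}\les \norm{G^\alpha f}_{L^{p,2}(\R^d)}\les \norm{f}_{L^{p,2}(\R^d)}.
\end{equation*}
\end{thm}

Kim's proof follows Garrig\'os and Seeger \cite{GaSe}. It rests on their kernel estimate, which comes from asymptotic expansions of Bessel functions. After a Littlewood-Paley reduction, the operator is split into three families of dyadic pieces, one of which requires a vector valued Calder\'on-Zygmund argument. The proof below needs none of these steps. We use only the size of the Bessel function and its differential equation, and the only operator whose $L^p$ theory we quote is the Hardy-Littlewood maximal operator.

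The individual devices are known. The comparison of square functions by Plancherel's theorem in the dilation parameter is taken from Kaneko and Sunouchi \cite{KS}, and the link between $G^\alpha$ and $g^*_\lambda$ in one variable goes back to Sunouchi \cite{Su}. Localization of spectral multipliers by finite speed of propagation is due to Cheeger, Gromov and Taylor \cite{CGT}; see \cite{COSY} for its use with Bochner-Riesz means. Plancherel's theorem in the time variable also plays a central role in \cite{LS}. Estimating $g^*_\lambda$ by duality against a weight is classical \cite[Chapter IV]{StS}, and the level set argument in Section~\ref{sec:level} is that of Chang, Wilson and Wolff \cite{CWW}; see also \cite{CW}. A different route to Hankel square functions, by transplantation, appears in \cite{ABDR}. It concerns Lebesgue measure on the half line and does not give the endpoint considered here. Our contribution is the pointwise bound of Proposition~\ref{prop:point}, together with the observation that it retains the endpoint.

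Section~\ref{sec:Hankel} states the result for Hankel multipliers, and Section~\ref{sec:red} reduces it to three propositions. These are proved in Section~\ref{sec:proof}, using two estimates for the wave equation from Section~\ref{sec:wave}. The Appendix recalls why the speed of propagation is finite.

The notation $A\les B$ means that $A\leq CB$, where $C$ depends only on $d$, $p$, $\alpha$ and a bump function fixed below. We write $A\approx B$ if $A\les B\les A$.

\section{Hankel multipliers}\label{sec:Hankel}
From now on $d>1$ is real, $\Rp=(0,\infty)$ and $d\mu(r)=r^{d-1}dr$. The modified Hankel transform is
\begin{equation*}
\hh f(\rho)=\int_0^\infty B(r\rho)f(r)\,d\mu(r),\qquad B(x)=x^{-\frac{d-2}{2}}J_{\frac{d-2}{2}}(x).
\end{equation*}
We use two classical facts about it (see \cite{Ti,Wa}).
\begin{itemize}
\item[(H1)] $\hh$ extends to an isometry of $L^2(\mu)$ which is its own inverse.
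\item[(H2)] $B$ is smooth on $[0,\infty)$, all its derivatives are bounded, and
\begin{equation*}
B''(x)+\frac{d-1}{x}B'(x)=-B(x),\qquad |B(x)|\les(1+x)^{-\frac{d-1}{2}}.
\end{equation*}
\end{itemize}
If $f\in C_c^\infty(\Rp)$, then (H2) and integration by parts show that $\hh f$ is bounded and rapidly decreasing.

Write $m(D)f=\hh[m\hh f]$. Whenever we evaluate such a function at a point, we mean the absolutely convergent integral
\begin{equation}\label{eqn:def}
m(D)f(r)=\int_0^\infty m(\rho)B(r\rho)\hh f(\rho)\,d\mu(\rho).
\end{equation}
A change of variables gives
\begin{equation}\label{eqn:scale}
m(D/t)f(r)=m(D)[f(\cdot/t)](tr).
\end{equation}

Let $H$ be a separable Hilbert space and $m^\alpha(\rho)=\rho(1-\rho)_+^{\alpha-1}$. For $H$-valued $f$, set
\begin{equation*}
\G^\alpha f(r)=\biggl(\int_0^\infty |m^\alpha(D/t)f(r)|_H^2\,\frac{dt}{t}\biggr)^{1/2}.
\end{equation*}

\begin{thm}\label{thm:end}
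Suppose that $d>1$, $\frac{2d}{d-1}<p<\infty$ and $\alpha=d(\frac12-\frac1p)$. Then
\begin{equation*}
\norm{\G^\alpha f}_{L^{p,2}(\mu)}\les\norm{f}_{L^{p,2}(\mu,H)}.
\end{equation*}
\end{thm}

Since $L^{p,2}\subset L^p$ for $p>2$, this contains \cite[Theorem 2.2]{Kim}, from which the multiplier and maximal theorems of that paper are derived. It also contains Theorem~\ref{thm:Euc}, because for integer $d$ the function $G^\alpha[f(|\cdot|)]$ equals $\G^\alpha f(|\cdot|)$.

\begin{remark}
It suffices to treat finite sums $f=\sum_k f_ke_k$, with $f_k\in C_c^\infty(\Rp)$ and $e_k$ orthonormal. These are dense in $L^{p,2}(\mu,H)$, and the linear map $f\mapsto(m^\alpha(D/t)f)_{t>0}$ then extends by continuity. On $L^2\cap L^{p,2}$ the extension agrees with the usual $L^2$ definition, since one can approximate in both norms at once.
\end{remark}

\section{Reductions toward Theorem \ref{thm:end}}\label{sec:red}
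\subsection{The main propositions}
Fix a nonzero, real, even function $\eta\in C_c^\infty(-1,1)$ with $\int\eta=0$, and let
\begin{equation*}
\phi(\rho)=\int_\R\cos(v\rho)\eta(v)\,dv.
\end{equation*}
Thus $\phi$ is a nonzero, real, even Schwartz function, and $\phi(\rho)=O(\rho^2)$ at the origin. For $r,s,t>0$ define
\begin{equation*}
K_t(r,s)=\frac{t^d}{(1+tr)^{d-1}(1+t|r-s|)^{2\alpha}}.
\end{equation*}

\begin{prop}\label{prop:point}
If $\alpha>1/2$ and $f\in C_c^\infty(\Rp)$, then for every $r>0$,
\begin{equation*}
\G^\alpha f(r)^2\les\int_0^\infty\!\!\int_0^\infty K_t(r,s)\,|\phi(D/t)f(s)|^2\,d\mu(s)\,\frac{dt}{t}.
\end{equation*}
\end{prop}

For a measurable weight $w\geq0$, put
\begin{equation*}
w_t(s)=\int_0^\infty K_t(r,s)w(r)\,d\mu(r),\qquad w^*(s)=\sup_{t>0}w_t(s).
\end{equation*}
By Fatou's lemma $w^*$ is lower semicontinuous, hence measurable.

\begin{prop}\label{prop:weight}
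If $\alpha>1/2$ and $f\in L^2(\mu)$, then
\begin{equation*}
\int_0^\infty\!\!\int_0^\infty|\phi(D/t)f(s)|^2w_t(s)\,d\mu(s)\,\frac{dt}{t}\les\int_0^\infty|f|^2w^*\,d\mu.
\end{equation*}
\end{prop}

\begin{prop}\label{prop:max}
If $1<2\alpha<d$ and $q=\frac{d}{2\alpha}$, then $\norm{w^*}_{L^{q,\infty}(\mu)}\les\norm{w}_{L^{q,\infty}(\mu)}$.
\end{prop}

\subsection{Dualization}
We use the duality of Lorentz spaces \cite[Chapter 4]{BS} in the following form. For $1<q<\infty$ and measurable $g\geq0$,
\begin{equation}\label{eqn:dual}
\norm{g}_{L^{q',1}(\mu)}\approx\sup\biggl\{\int gw\,d\mu:\ w\geq0,\ \norm{w}_{L^{q,\infty}(\mu)}\leq1\biggr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:end}, assuming the three propositions]
Integrate the bound of Proposition~\ref{prop:point} against $w\,d\mu$ and apply Proposition~\ref{prop:weight}. This gives
\begin{equation}\label{eqn:FS}
\int(\G^\alpha f)^2w\,d\mu\les\int|f|_H^2\,w^*\,d\mu
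\end{equation}
for scalar $f$. Summing over the coordinates $f_k$ gives it for $H$-valued $f$.

The hypotheses on $p$ say that $1<2\alpha<d$, and that $q=\frac{d}{2\alpha}$ satisfies $q'=p/2$. Also $\norm{g^2}_{L^{p/2,1}}\approx\norm{g}_{L^{p,2}}^2$ for $g\geq0$, by the definition of these norms. If $\norm{w}_{L^{q,\infty}(\mu)}\leq1$, then \eqref{eqn:dual} and Proposition~\ref{prop:max} bound the right side of \eqref{eqn:FS} by $C\norm{f}_{L^{p,2}(\mu,H)}^2$. Take the supremum over such $w$ and use \eqref{eqn:dual} again.
\end{proof}

\section{Wave estimates}\label{sec:wave}
\subsection{Estimate I}
The first lemma expresses finite speed of propagation.

\begin{lem}\label{lem:local}
Let $u\geq0$, $r,t>0$ and $F\in L^2(\mu)$. The number
\begin{equation*}
\cos(uD/t)\phi(D/t)F(r)
\end{equation*}
depends only on the restriction of $F$ to $\{s:|s-r|\leq(1+u)/t\}$.
\end{lem}

\begin{proof}
By \eqref{eqn:scale} we may take $t=1$. By \eqref{eqn:def} and (H1), the number is a bounded linear functional of $F\in L^2(\mu)$. So it is enough to show that it is zero when $F\in C_c^\infty(\Rp)$ vanishes for $|s-r|\leq1+u$. As $\eta$ is even,
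\begin{equation*}
\cos(uD)\phi(D)F(r)=\int_{-1}^1\eta(v)\cos((u+v)D)F(r)\,dv,
\end{equation*}
and the integrand is zero by Lemma A in the Appendix.
\end{proof}

\subsection{Estimate II}
We now combine this with Plancherel's theorem for the cosine transform,
\begin{equation}\label{eqn:cos}
\int_0^\infty\biggl|\int_0^\infty\cos(u\rho)h(\rho)\,d\rho\biggr|^2du=\frac\pi2\int_0^\infty|h(\rho)|^2\,d\rho.
\end{equation}

\begin{lem}\label{lem:wave}
For $\alpha>1/2$, $r,t>0$ and $F\in L^2(\mu)$,
\begin{equation*}
\int_0^\infty|\cos(uD/t)\phi(D/t)F(r)|^2\frac{du}{(1+u)^{2\alpha}}\les\int_0^\infty K_t(r,s)|F(s)|^2\,d\mu(s).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eqn:scale} we may take $t=1$. Since $\frac{\rho}{1+r\rho}\leq\frac{1+\rho}{1+r}$ and $\phi$ decreases rapidly, (H2) gives
\begin{equation*}
\phi(\rho)^2B(r\rho)^2\rho^{d-1}\les(1+r)^{1-d}\qquad\text{for all }\rho>0.
\end{equation*}
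Therefore \eqref{eqn:def}, \eqref{eqn:cos} and (H1) yield
\begin{align*}
\int_0^\infty|\cos(uD)\phi(D)F(r)|^2\,du
&=\frac\pi2\int_0^\infty\phi(\rho)^2B(r\rho)^2\rho^{d-1}|\hh F(\rho)|^2\,d\mu(\rho)\\
&\les(1+r)^{1-d}\norm{F}_{L^2(\mu)}^2.
\end{align*}
For $u\leq T$, Lemma~\ref{lem:local} lets us replace $F$ by its restriction to $|s-r|\leq1+T$. Hence
\begin{equation*}
\int_0^T|\cos(uD)\phi(D)F(r)|^2\,du\les(1+r)^{1-d}\int_{|s-r|\leq1+T}|F(s)|^2\,d\mu(s).
\end{equation*}
Multiply by $2\alpha(1+T)^{-2\alpha-1}$ and integrate over $T>0$. This produces the weight $(1+u)^{-2\alpha}$ on the left, and the weight $\max(1,|r-s|)^{-2\alpha}\les(1+|r-s|)^{-2\alpha}$ on the right.
\end{proof}

\section{Proof of the main propositions}\label{sec:proof}
\subsection{Proof of Proposition \ref{prop:point}}
Denote the Mellin transform by $\widetilde m(\tau)=\int_0^\infty m(\rho)\rho^{i\tau}\frac{d\rho}{\rho}$. Fix $r$ and put $h(\rho)=B(r\rho)\hh f(\rho)\rho^d$, so that $h\in L^1\cap L^2(d\rho/\rho)$. For $m$ in the same space,
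\begin{equation*}
m(D/t)f(r)=\int_0^\infty m(\rho/t)h(\rho)\,\frac{d\rho}{\rho}
\end{equation*}
is a convolution on the multiplicative group $\Rp$. Plancherel's theorem on that group gives
\begin{equation}\label{eqn:mellin}
\int_0^\infty|m(D/t)f(r)|^2\,\frac{dt}{t}=\frac1{2\pi}\int_\R|\widetilde m(\tau)|^2\,|\widetilde h(-\tau)|^2\,d\tau.
\end{equation}

We compare $m^\alpha$ with the multipliers $n_u(\rho)=\cos(u\rho)\phi(\rho)^2$, $u>0$. By the beta integral and Stirling's formula,
\begin{equation*}
|\widetilde{m^\alpha}(\tau)|=\biggl|\frac{\Gamma(\alpha)\Gamma(1+i\tau)}{\Gamma(1+\alpha+i\tau)}\biggr|\les(1+|\tau|)^{-\alpha}.
\end{equation*}
On the other hand, $u\mapsto\widetilde{n_u}(\tau)$ is the cosine transform of $\psi_\tau(\rho)=\phi(\rho)^2\rho^{i\tau-1}$, and $u\mapsto-u\,\widetilde{n_u}(\tau)$ is the sine transform of $\psi_\tau'$. The modulus $|\psi_\tau|$ does not depend on $\tau$, and $\norm{\psi_\tau'}_{L^2(d\rho)}\les1+|\tau|$. By \eqref{eqn:cos} and its sine analogue,
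\begin{equation*}
\int_0^\infty|\widetilde{n_u}(\tau)|^2\,du=c>0,\qquad\int_0^\infty u^2|\widetilde{n_u}(\tau)|^2\,du\les(1+|\tau|)^2,
\end{equation*}
with $c$ independent of $\tau$. By Chebyshev's inequality, at least half of the first integral comes from $u\leq A(1+|\tau|)$, for a suitable constant $A$. Thus
\begin{equation*}
|\widetilde{m^\alpha}(\tau)|^2\les(1+|\tau|)^{-2\alpha}\les\int_0^\infty|\widetilde{n_u}(\tau)|^2\frac{du}{(1+u)^{2\alpha}}.
\end{equation*}
Applying \eqref{eqn:mellin} to $m^\alpha$ and to each $n_u$, we conclude that
\begin{equation*}
\G^\alpha f(r)^2\les\int_0^\infty\!\!\int_0^\infty|\cos(uD/t)\phi(D/t)^2f(r)|^2\frac{du}{(1+u)^{2\alpha}}\,\frac{dt}{t}.
\end{equation*}
For each $t$, bound the inner integral by Lemma~\ref{lem:wave} with $F=\phi(D/t)f$. \qed

\subsection{Proof of Proposition \ref{prop:weight}}\label{sec:level}
For $\lambda>0$ let $\Omega_\lambda=\{4^\alpha w^*>\lambda\}$, and let $f_\lambda$ be the product of $f$ with the characteristic function of $\Omega_\lambda$. If $|s-s'|\leq1/t$, then $K_t(r,s)\leq4^\alpha K_t(r,s')$, and so $w_t(s)\leq4^\alpha w^*(s')$. Thus $w_t(s)>\lambda$ forces every such $s'$ to lie in $\Omega_\lambda$. By Lemma~\ref{lem:local} with $u=0$,
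\begin{equation*}
\phi(D/t)f(s)=\phi(D/t)f_\lambda(s)\qquad\text{whenever }w_t(s)>\lambda.
\end{equation*}
With $c_\phi=\int_0^\infty\phi(\rho)^2\frac{d\rho}{\rho}<\infty$, it follows from (H1) that
\begin{align*}
\iint_{w_t(s)>\lambda}|\phi(D/t)f(s)|^2\,d\mu(s)\,\frac{dt}{t}
&\leq\int_0^\infty\norm{\phi(D/t)f_\lambda}_{L^2(\mu)}^2\,\frac{dt}{t}\\
&=c_\phi\int_{\Omega_\lambda}|f|^2\,d\mu.
\end{align*}
Integration over $\lambda>0$ gives the proposition, with constant $4^\alpha c_\phi$. \qed

\subsection{Proof of Proposition \ref{prop:max}}
Let
\begin{equation*}
Mw(s)=\sup_{I\ni s}\frac{1}{\mu(I)}\int_Iw\,d\mu,
\end{equation*}
where $I$ runs over bounded intervals in $\Rp$. This Hardy-Littlewood operator is of weak type $(1,1)$ and is bounded on $L^\infty$, so it is bounded on $L^{q,\infty}(\mu)$ by real interpolation \cite{BS}. The function $s^{-2\alpha}=s^{-d/q}$ belongs to $L^{q,\infty}(\mu)$. It therefore suffices to prove, uniformly in $t$, that
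\begin{equation}\label{eqn:two}
w_t(s)\les Mw(s)+s^{-2\alpha}\norm{w}_{L^{q,\infty}(\mu)}.
\end{equation}

In the region $|r-s|<s/2$ we use $K_t(r,s)r^{d-1}\leq t(1+t|r-s|)^{-2\alpha}$. The right side decreases in $|r-s|$, and its Lebesgue integral is at most $2/(2\alpha-1)$. Since $r^{d-1}\approx s^{d-1}$ in this region, its contribution to $w_t(s)$ is at most a constant times
\begin{equation*}
\sup_{0<\delta\leq s/2}\frac1{2\delta}\int_{s-\delta}^{s+\delta}w(r)\,dr\les Mw(s).
\end{equation*}

In the region $|r-s|\geq s/2$ we use $K_t(r,s)\leq(s/2)^{-2\alpha}k_t(r)$, where $k_t(r)=t^{d-2\alpha}(1+tr)^{1-d}$. The function $k_t$ is decreasing, $\mu((0,r))=r^d/d$, and $d/q'=d-2\alpha$. Hence
\begin{equation*}
\norm{k_t}_{L^{q',1}(\mu)}\approx\int_0^\infty k_t(r)\,r^{d-2\alpha}\,\frac{dr}{r}=\int_0^\infty\frac{x^{d-2\alpha}}{(1+x)^{d-1}}\,\frac{dx}{x},
\end{equation*}
which is finite precisely because $1<2\alpha<d$. By \eqref{eqn:dual}, this region contributes at most a constant times the second term in \eqref{eqn:two}. \qed

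\section*{Appendix: A note on the wave equation}
The following fact is standard. We include the usual energy argument, since $d$ need not be an integer.

\begin{lemA}
Let $r,T>0$. If $F\in C_c^\infty(\Rp)$ vanishes on $\{s:|s-r|\leq T\}$, then $\cos(vD)F(r)=0$ for $|v|\leq T$.
\end{lemA}

\begin{proof}
We may assume that $F$ is real and $v\geq0$. Put $U(v,s)=\cos(vD)F(s)$. By \eqref{eqn:def}, (H1), (H2) and the rapid decay of $\hh F$, the function $U$ is smooth on $\R\times[0,\infty)$ and satisfies
\begin{equation*}
s^{d-1}U_{vv}=(s^{d-1}U_s)_s,\qquad U(0,\cdot)=F,\qquad U_v(0,\cdot)=0.
\end{equation*}
Let $e=(U_v^2+U_s^2)s^{d-1}$ and $j=2U_vU_ss^{d-1}$. Then $e_v=j_s$ and $|j|\leq e$, and both $e$ and $j$ vanish at $s=0$.

For $0\leq v\leq T$, set $a=\max(0,r-T+v)$, $b=r+T-v$ and $E(v)=\int_a^be(v,s)\,ds$. The function $E$ is continuous, and except possibly at $v=T-r$,
\begin{equation*}
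E'(v)=(j-e)(v,b)-(j+a'e)(v,a)\leq0,
\end{equation*}
because either $a'=1$ or $a=0$. Since $E\geq0$ and $E(0)=0$, we get $E\equiv0$. In particular $U_v(v,r)=0$ for $0\leq v<T$, so $U(v,r)=F(r)=0$ for $0\leq v\leq T$.
\end{proof}

\end{document}
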